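\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\noindent{\Large\bf A common refinement theorem and the Heyde and\\[2pt] Skitovich--Darmois theorems on arbitrary locally\\[2pt] compact Abelian groups}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

\medskip

\noindent The theorems of Heyde and of Skitovich and Darmois characterize the Gaussian distribution on the real line by properties of linear forms of independent random variables. We solve both problems on arbitrary second countable locally compact Abelian groups, for any number of random variables and any injective system of forms. The groups may contain tori and elements of order 2, and the characteristic functions may vanish. Both solutions come from one result: two representations of a distribution as an injective linear form of independent random variables have a common refinement, up to a Haar factor and a Gaussian factor. For the forms $\xi_1+\xi_2$ and $\xi_1+\alpha\xi_2$ we list all solutions of the Heyde problem explicitly, under a condition much weaker than injectivity. The proof passes from the character group to its completion in a metric defined by the distribution.

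\medskip

\noindent{\bf Keywords} Locally compact Abelian group $\cdot$ Heyde theorem $\cdot$ Skitovich--Darmois theorem $\cdot$ Gaussian distribution $\cdot$ Haar distribution

\medskip

\noindent{\bf Mathematics Subject Classification} Primary 43A35 Secondary 60B15 $\cdot$ 62E10

\section{Introduction}

For random variables $L_1$ and $L_2$ with values in Abelian groups, symmetry of the conditional distribution of $L_2$ given $L_1$ means that $(L_1,L_2)$ and $(L_1,-L_2)$ have the same distribution. The two-variable case of Heyde's theorem (\cite{He}, \cite[\S\,13.4]{KLR}) reads as follows.

\begin{thmA}
Let $\xi_1,\xi_2$ be independent real random variables and let $\alpha\ne0,-1$. If the conditional distribution of $\xi_1+\alpha\xi_2$ given $\xi_1+\xi_2$ is symmetric, then $\xi_1$ and $\xi_2$ are Gaussian.
\end{thmA}

The Skitovich--Darmois theorem draws the same conclusion from the independence of two linear forms. The theory of both theorems on locally compact Abelian groups is presented in Feldman's monograph \cite{Fbook}. Our starting point is his article \cite{F21}. It determines the compact totally disconnected groups on which, for $\Ker(I+\alpha)=\{0\}$, the symmetry characterizes shifts of Haar distributions. It also shows that on compact connected groups there are solutions which are not convolutions of Gaussian and Haar distributions. This leaves the question of what the solutions actually are.

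The published answers known to us restrict either the group or the distributions. For non-vanishing characteristic functions see \cite{F24,F25b}. For $p$-adic numbers and solenoids see \cite{Fp,My13}. With no restriction on $\alpha$ or on the distributions, the Heyde problem has been studied for certain compact groups and discrete torsion groups whose $p$-components have rank at most one \cite{F25a,F26}. Independent systems of more than two forms have been treated on finite, discrete and compact totally disconnected groups \cite{Ma1,Ma2} and on the $p$-adic numbers \cite{My17}.

In \S\,2 we prove the main result, Theorem \ref{main}. It describes all distributions for which two injective linear forms of independent random variables are identically distributed. Nothing is assumed about the groups, the number of variables or the characteristic functions. The Skitovich--Darmois problem for injective systems of forms is a special case. In \S\,3 we solve the Heyde problem for injective systems in $n$ variables. For two variables we make the answer explicit and replace injectivity by a weaker condition (T), which on many groups holds for every automorphism. When (T) fails we do not obtain a description of all solutions, and \S\,4 shows what stands in the way.

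Relatives of Theorem \ref{main} are known in $\R^d$ (\cite[Chapter 10]{KLR}, \cite{GT,Co}) and over finite fields \cite{GGYT}. Its shape is that of the de Rham decomposition of metric spaces \cite{FL}. Step 1 of our key Lemma \ref{key} follows the pattern of refinement arguments for products of relational structures \cite{McK}. Step 4 uses a simple case of the classical approximation by polynomials with integer coefficients \cite{Fer}.

We use duality theory as in \cite{HR}. Locally compact Abelian groups are assumed to be second countable, and homomorphisms between them to be continuous. We write $X^*$ for the character group of $X$, $(x,y)$ for the value of $y\in X^*$ at $x$, $A(X^*,K)$ for the annihilator of $K\subset X$, $\tilde a$ for the adjoint of a homomorphism $a$, and $I$ for the identity map. We identify $(X/K)^*$ with $A(X^*,K)$. A homomorphism induced on factor-groups is denoted by the same letter as the original one.

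For a distribution $\mu$ on $X$, let $\hat\mu$ be its characteristic function and $a(\mu)$ its image under $a$. Let $X(\mu)$ be the closed subgroup generated by the differences of points of the support of $\mu$. Its annihilator is $\{y:|\hat\mu(y)|=1\}$. The point mass at $x$ is $E_x$, and $\mu\sim\nu$ means that $\mu=\nu*E_x$ for some $x$. Let $K$ be a compact subgroup with Haar distribution $m_K$. We call $\mu$ \emph{$K$-invariant} if $\mu*m_K=\mu$, that is, if $\hat\mu$ vanishes outside $A(X^*,K)$. Such a $\mu$ is determined by its image $[\mu]$ on $X/K$, and this image can be any distribution.

A distribution $\gamma$ is \emph{Gaussian} if $\hat\gamma(y)=(x,y)e^{-\varphi(y)}$, where $\varphi\ge0$ is continuous and $\varphi(u+v)+\varphi(u-v)=2\varphi(u)+2\varphi(v)$. If $x=0$, we call $\gamma$ a \emph{symmetric Gaussian} distribution.

\section{The common refinement theorem}

Let $\xi_1,\dots,\xi_n$ be independent random variables with values in locally compact Abelian groups $X_j$ and with distributions $\mu_j$. Let $a_j:X_j\to Z$ be homomorphisms into a locally compact Abelian group $Z$. We call the form $a_1\xi_1+\dots+a_n\xi_n$ \emph{direct} if the map
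$$
a(x_1,\dots,x_n)=a_1x_1+\dots+a_nx_n
$$
is injective on $X_1(\mu_1)\times\dots\times X_n(\mu_n)$. If $a$ is injective, the form is direct for all $\mu_j$. A system of forms is regarded as one form with values in a product of groups.

\begin{theorem}\label{main}
Let $\xi_1,\dots,\xi_n$ be as above. Let $\eta_1,\dots,\eta_m$ be independent random variables with values in locally compact Abelian groups $X'_k$ and with distributions $\nu_k$, and let $b_k:X_k'\to Z$ be homomorphisms. Assume that the forms $\sum a_j\xi_j$ and $\sum b_k\eta_k$ are direct. They are identically distributed if and only if there are compact subgroups $K_j\subset X_j$ and $K'_k\subset X'_k$ with the following properties.

{\rm(i)} The subgroups $\sum a_j(K_j)$ and $\sum b_k(K'_k)$ coincide. Denote this subgroup by $K$.

{\rm(ii)} Each $\mu_j$ is $K_j$-invariant, each $\nu_k$ is $K'_k$-invariant, and
$$
[\mu_j]=\gamma_j*\rho_{j1}*\dots*\rho_{jm},\qquad
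[\nu_k]=\gamma'_k*\rho'_{1k}*\dots*\rho'_{nk},
$$
where $\gamma_j$ and $\gamma_k'$ are Gaussian, and on $Z/K$ we have
\begin{gather}
a_j(\rho_{jk})=b_k(\rho'_{jk})\quad\text{for all } j,k,\label{rho}\\
a_1(\gamma_1)*\dots*a_n(\gamma_n)=b_1(\gamma'_1)*\dots*b_m(\gamma'_m).\label{gam}
\end{gather}
\end{theorem}

Thus, modulo $K$, the non-Gaussian part of each variable of the first form is made of pieces, and each piece is a piece of a single variable of the second form.

The proof rests on four lemmas, for which we need a construction. Let $\lambda$ be a distribution on $Z$, and let $\E$ denote integration with respect to $\lambda$. The functions of modulus one in $L^2(\lambda)$ form a complete metric group $U(\lambda)$ under multiplication. Let $\T$ be the subgroup of constants. We write the group $U(\lambda)/\T$ additively and put
$$
N(w)=|\E f|\quad\text{for } w=[f].
$$
This group is complete in the quotient metric, and the distance from $w$ to $0$ is $\sqrt{2-2N(w)}$. Let $e(y)$ be the class of the character $y\in Z^*$, and let $W=W(\lambda)$ be the closure of $e(Z^*)$. The homomorphism $e:Z^*\to W$ is continuous and $N(e(y))=|\hat\lambda(y)|$. The group $W$ need not be locally compact.

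Subgroups $W_1,\dots,W_r$ of $W$ are called \emph{independent} if $\E(f_1\cdots f_r)=\E f_1\cdots\E f_r$ whenever $[f_i]\in W_i$. A \emph{splitting} is a continuous endomorphism $P=P^2$ of $W$ such that $PW$ and $P'W$ are independent, where $P'=I-P$. Splittings $P_1,\dots,P_n$ form a \emph{complete system} if $\sum P_j=I$ and $P_iP_j=0$ for $i\ne j$. In that case the subgroups $P_jW$ are independent.

\begin{lemma}\label{lift}
Let $X$ be a locally compact Abelian group and $w:X^*\to W$ a continuous homomorphism. There is a continuous homomorphism $y\mapsto f_y$ from $X^*$ to $U(\lambda)$ with $[f_y]=w(y)$. The function $\E f_y$ is the characteristic function of a distribution $\Law(w)$ on $X$, which $w$ determines up to a shift. Moreover, $a(\Law(w))\sim\Law(w\circ\tilde a)$ for every homomorphism $a$ defined on $X$. If $w_1,\dots,w_r$ take values in independent subgroups, then $\Law(\sum w_i)\sim\Law(w_1)*\dots*\Law(w_r)$.
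\end{lemma}

\begin{proof}
Consider the group $\mathcal G=\{(y,f)\in X^*\times U(\lambda):[f]=w(y)\}$. Its projection onto $X^*$ is open and has kernel $\T$. Hence $\mathcal G$ is locally compact \cite[(5.25)]{HR}, and the identity character of $\T$ extends to a character $\chi$ of $\mathcal G$. Put $f_y=f/\chi(y,f)$. This does not depend on $f$ and is the required homomorphism. The function $\E f_y$ is continuous and positive definite, so Bochner's theorem gives $\Law(w)$. Two lifts of $w$ differ by a character of $X^*$, and the remaining statements follow.
\end{proof}

\begin{lemma}\label{direct}
Let $\lambda$ be the distribution of a direct form $\sum a_j\xi_j$. There are a complete system of splittings $P_1,\dots,P_n$ of $W(\lambda)$ and continuous homomorphisms $e_j:X_j^*\to P_jW$ such that
$$
P_je(y)=e_j(\tilde a_jy),\quad y\in Z^*,\qquad \Law(e_j)\sim\mu_j.
$$
\end{lemma}

\begin{proof}
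Put $\mu=\mu_1\otimes\dots\otimes\mu_n$. Composition with the $j$th coordinate embeds $W(\mu_j)$ in $W(\mu)$, and the images are independent. Since $N(\sum w_j)=\prod N(w_j)$ for $w_j\in W(\mu_j)$, the sum of these subgroups is a topological direct sum. It is therefore complete, and so it equals $W(\mu)$. Let $P_j$ be the projections, and let $e_j(y)\in W(\mu_j)$ be the class of $y\in X_j^*$.

Composition with $a$ embeds $U(\lambda)$ isometrically in $U(\mu)$ and preserves integrals. It maps $W(\lambda)$ onto a closed subgroup of $W(\mu)$ and takes $e(y)$ to $\sum e_j(\tilde a_jy)$. The annihilator of the subgroup $\tilde a(Z^*)+\prod\Ker e_j$ of $\prod X_j^*$ is $\Ker a\cap\prod X_j(\mu_j)=\{0\}$. So this subgroup is dense, and the image of $W(\lambda)$ is all of $W(\mu)$. It remains to identify the two groups.
\end{proof}

Let $S=\{w\in W:N(w)>0\}$. This is an open symmetric set containing $0$. For $w=[f]$ and $z=[g]$ in $S$ put
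$$
B(w,z)=\frac{\E(fg)}{\E f\,\E g}.
$$
The function $B$ is well defined, symmetric and continuous, and $B(w,0)=1$. The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $P_1,\dots,P_n$ and $Q_1,\dots,Q_m$ be complete systems of splittings of $W$. Let $V$ be the subgroup generated by $S$, and put $V_{jk}=V\cap P_jW\cap Q_kW$. Let $\Hs$ be the closed subgroup generated by the elements $(P_jQ_k-Q_kP_j)z$, where $z\in S$ and $j,k$ are arbitrary. Then the following statements hold.

{\rm(i)} $\Hs$ lies in $S$ and, as a topological group, is a real Hilbert space. For $h,h'\in\Hs$ we have $N(h)=e^{-|h|^2/2}$ and $B(h,h')=e^{-\langle h,h'\rangle}$.

{\rm(ii)} $V=\Hs\oplus\bigoplus_{j,k}V_{jk}$, and the summands are independent. The projections $\Pi_0$ onto $\Hs$ and $\Pi_{jk}$ onto $V_{jk}$ are continuous and commute with all the splittings of both systems.
\end{lemma}

\begin{proof}
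In Steps 1--4, $P$ and $Q$ are arbitrary splittings. Since $N(w)=N(Pw)N(P'w)$, we have
\begin{equation}\label{mix}
w,z\in S\ \Longrightarrow\ Pw+P'z\in S.
\end{equation}
In particular $PS\subset S$. Also $B(w,z)=B(Pw,Pz)B(P'w,P'z)$, and therefore
\begin{equation}\label{adj}
B(Pw,z)=B(Pw,Pz)=B(w,Pz),\qquad w,z\in S.
\end{equation}

1. Put $M=\{h\in W:S+h=S\}$. This is a subgroup contained in $S$, and it is closed because $S$ is open. The identity $w+Ph=P(w+h)+P'w$ and (\ref{mix}) give $PM\subset M$.

Take $w,z\in S$. Applying (\ref{mix}) with $Q$ to the elements $Pw+P'z$ and $Pw$, we get
\begin{equation}\label{mix2}
Pw+QP'z\in S.
\end{equation}
Applying (\ref{mix}) with $P$ to this element and $w$, we get $w+PQP'z\in S$. Since $S=-S$, it follows that $PQP'z\in M$.

2. Suppose that $w_i=[f_i]$, $i=1,2,3$, and all sums of two or three of them belong to $S$. Put
$$
C(w_1,w_2,w_3)=\frac{\E(f_1f_2f_3)\,\E f_1\,\E f_2\,\E f_3}{\E(f_1f_2)\,\E(f_1f_3)\,\E(f_2f_3)}
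=\frac{B(w_1,w_2+w_3)}{B(w_1,w_2)B(w_1,w_3)}.
$$
The function $C$ is symmetric and equals $1$ if an argument is zero. It is the product of its values at $(Pw_i)$ and $(P'w_i)$. Consequently,
\begin{equation}\label{C}
C(w_1,w_2,w_3)=C(Pw_1,Pw_2,Pw_3)\quad\text{if some } w_i\in PW.
\end{equation}
Let $M_1$ be the set of $h\in M$ such that
$$
B(w,h+h')=B(w,h)B(w,h')\quad\text{for all } w\in S,\ h'\in M,
$$
or equivalently $C(w,h,h')=1$. It is a closed subgroup. By (\ref{C}), $C(w,Ph,h')=C(Pw,h,h')$, so $PM_1\subset M_1$.

For $w,z\in S$ and $h\in M$, repeated use of (\ref{C}) gives
\begin{align*}
C(w,h,PQP'z)&=C(Pw,Ph,PQP'z)=C(Pw,Ph,QP'z)\\
&=C(QPw,QPh,QP'z)=C(Pw,QPh,P'z)\\
&=C(Pw,PQPh,0)=1.
\end{align*}
All these expressions are defined, by (\ref{mix}), (\ref{mix2}) and Step 1. Hence $PQP'z\in M_1$ for every $z\in S$.

3. On $M_1\times M_1$ the function $B$ is multiplicative in each argument. It is real there, because $B(h,h')=B(-h,-h')=\overline{B(h,h')}$. Moreover, $B(h,h)=B(h,-h)^{-1}=N(h)^2$. Thus
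$$
\langle h,h'\rangle=-\log|B(h,h')|
$$
is a symmetric biadditive form with $\langle h,h\rangle=-2\log N(h)$, which is positive for $h\ne0$. Its bilinear extension to $M_1\otimes\R$ is positive semidefinite. Factoring out the null vectors and completing, we obtain a Hilbert space $\Es$ which contains $M_1$ as a subgroup with dense linear span. The norm of $\Es$ and the metric of $W$ define the same uniformity on $M_1$. So $M_1$ is complete, and hence closed in $\Es$. By (\ref{adj}), the restriction of a splitting to $M_1$ extends to an orthogonal projection of $\Es$.

4. Put $J=PQ-QP=PQP'-P'QP$, and let $\Es_J$ be the orthogonal complement of the kernel of $J$ in $\Es$. We claim that
\begin{equation}\label{lin}
\Es_J\subset M_1,\qquad\text{and}\quad PQP'z,\ P'QPz\in\Es_J\quad\text{for all } z\in S.
\end{equation}
The operator $J$ is skew-adjoint on $\Es$. Also $\|J\|\le1/2$, since $4J$ is the commutator of the reflections $2P-I$ and $2Q-I$. Therefore $R=I+2J^2$ is self-adjoint with spectrum in $[1/2,1]$, and $R^r$ converges strongly, as $r\to\infty$, to the orthogonal projection onto $\Ker J$. Both $R^r$ and $(I-R^r)/2$ are polynomials in $J$ with \emph{integer} coefficients, so they map $M_1$ into itself. Consequently, if $h\in M_1$ and $h_0$ is its projection onto $\Ker J$, then
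$$
h_0\in M_1,\qquad (h-h_0)/2\in M_1.
$$
Thus the closed subgroup $M_1\cap\Es_J$ is stable under division by $2$, and so it is a linear subspace. It contains $JM_1$, whose span is dense in $\Es_J$. Hence $\Es_J\subset M_1$.

Now let $h=PQP'z$, $z\in S$. Then $h_0\in M_1$ and $P'QPh_0=P'PQh_0=0$. By (\ref{adj}),
$$
|h_0|^2=\langle h,h_0\rangle=-\log|B(z,P'QPh_0)|=0.
$$
So $h\in\Es_J$. Interchanging $P$ and $P'$ completes the proof of (\ref{lin}).

5. Put $J_{jk}=P_jQ_k-Q_kP_j$. By (\ref{lin}), the closed linear span of the spaces $\Es_{J_{jk}}$ lies in $M_1$ and contains all the sets $J_{jk}S$. On the other hand, $J_{jk}\Es_{J_{jk}}$ is dense in $\Es_{J_{jk}}$ and is contained in $J_{jk}S$. So this closed span is $\Hs$, and $\sum J_{jk}\Hs$ is dense in $\Hs$. For $h,h'\in\Hs$ we have $B(h,h')=B(h/2,h')^2>0$. This proves (i).

In $W$, and also in $\Es$, the common kernel of the $J_{jk}$ is invariant under both systems. Indeed, for $w$ in this kernel, $P_jQ_kP_iw=\delta_{ij}P_jQ_kw=Q_kP_jP_iw$, and similarly for $Q_l$ in place of $P_i$. In $\Es$ the common kernel is $\Hs^\perp$. Hence $\Hs$ is invariant under both systems. So is
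$$
V_0=\{w\in V:J_{jk}w=0\text{ for all } j,k\},
$$
and $\Hs\cap V_0=\{0\}$.

Let $w\in S$. The function $h\mapsto-\log|B(w,h)|$ is continuous and additive on $\Hs$, so it equals $\langle g,h\rangle$ for some $g\in\Hs$. Put $w_0=w-g\in S$. Since $C(w,-g,h)=1$, we have $|B(w_0,h)|=1$ for all $h\in\Hs$. The element $t=P_jQ_kP_j'w_0$ lies in $\Hs$ by (\ref{lin}), and
$$
|t|^2=-\log|B(w_0,P_j'Q_kP_jt)|=0.
$$
Likewise $P_j'Q_kP_jw_0=0$. So $w_0\in V_0$, and we conclude that $V=\Hs\oplus V_0$.

Next we check that $\Hs$ and $V_0$ are independent. Let $w_0\in V_0\cap S$. Then $B(w_0,\cdot)$ is a continuous homomorphism on $\Hs$. By (\ref{adj}) it equals $1$ at $P_jQ_kP_j'h$ and at $P_j'Q_kP_jh$ for all $h\in\Hs$. Hence it equals $1$ on the dense subgroup $\sum J_{jk}\Hs$, and so on $\Hs$. If $w_0\in V_0\setminus S$, then $w_0+h\notin S$ for $h\in\Hs\subset M$, and both sides of the required equality of integrals are zero.

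On $V_0$ the two systems commute, so $V_0=\bigoplus V_{jk}$. These summands are independent, as one sees by using first the $P_j$ and then the $Q_k$. Finally, independence gives $N(\Pi w)\ge N(w)$ for each of the projections $\Pi$, which proves their continuity. They commute with the splittings because every summand is invariant.
\end{proof}

\begin{lemma}\label{fact}
Let $\lambda$ and $P_j$ be as in Lemma $\ref{direct}$, and let $Q_1,\dots,Q_m$ be any complete system of splittings of $W(\lambda)$. In the notation of Lemma $\ref{key}$, put $H=e^{-1}(V)$ and $K=A(Z,H)$. Then $K$ is compact, $\lambda$ is $K$-invariant, and $[\lambda]$ is invariant under no nonzero shift of $Z/K$.

Furthermore, there are compact subgroups $K_j\subset X_j$ with $\sum a_j(K_j)=K$ such that $\mu_j$ is $K_j$-invariant and $[\mu_j]\sim\gamma_j*\rho_{j1}*\dots*\rho_{jm}$. Here $\gamma_j$ is Gaussian, and
\begin{equation}\label{can}
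a_j(\rho_{jk})\sim\Law(\Pi_{jk}e|_H),\qquad a_1(\gamma_1)*\dots*a_n(\gamma_n)\sim\Law(\Pi_0e|_H).
\end{equation}
\end{lemma}

\begin{proof}
The subgroup $H$ is open and contains $\{y:\hat\lambda(y)\ne0\}$. So $K$ is compact and $\lambda$ is $K$-invariant. Let $y\in H$, and write $e(y)=w_1+\dots+w_r$ with $w_i\in S$. Choose $y_1,\dots,y_{r-1}$ with $e(y_i)$ close to $w_i$. Since $S$ is open, $\hat\lambda$ is nonzero at each $y_i$ and at $y-\sum y_i$. Thus $\{y:\hat\lambda(y)\ne0\}$ generates $H$, and no nonzero shift preserves $[\lambda]$.

Put $H_j=e_j^{-1}(V)$ and $K_j=A(X_j,H_j)$. As before, $K_j$ is compact and $\mu_j$ is $K_j$-invariant. Since $P_jV\subset V$, we have $y\in H$ if and only if $\tilde a_jy\in H_j$ for all $j$. This means that $K=\sum a_j(K_j)$.

On $H_j$ we have $e_j=\Pi_0e_j+\sum_k\Pi_{jk}e_j$. Put
$$
\gamma_j=\Law(\Pi_0e_j|_{H_j}),\qquad \rho_{jk}=\Law(\Pi_{jk}e_j|_{H_j}).
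$$
Lemmas \ref{lift} and \ref{key} give the factorization of $[\mu_j]$. By Lemma \ref{key}(i), the function $\hat\gamma_j(y)\exp(|\Pi_0e_j(y)|^2/2)$ is a character of $H_j$, so $\gamma_j$ is Gaussian. Finally, for $y\in H$,
$$
\Pi_{jk}e(y)=\Pi_{jk}e_j(\tilde a_jy),\qquad \Pi_0e(y)=\sum_j\Pi_0e_j(\tilde a_jy),
$$
and the $j$th term of the sum lies in $P_jW$. Now (\ref{can}) follows from Lemma \ref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Sufficiency. By (i) and (ii), the distributions of both forms are $K$-invariant. By (\ref{rho}) and (\ref{gam}), their images on $Z/K$ coincide.

Necessity. Let $\lambda$ be the common distribution. Lemma \ref{direct}, applied to the two forms, gives complete systems $(P_j)$ and $(Q_k)$ of splittings of $W(\lambda)$. Lemma \ref{key} treats the two systems symmetrically. So we may apply Lemma \ref{fact} to each form, with the same $K$, $\Pi_0$ and $\Pi_{jk}$. We obtain (i), and also (ii) with $\sim$ in place of each equality.

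It remains to adjust the shifts. Let $a_j(\rho_{jk})=b_k(\rho'_{jk})*E_z$. This distribution is concentrated on each of the $\sigma$-compact sets $a_j(X_j/K_j)$ and $z+b_k(X'_k/K'_k)$. They must meet, so $z=a_jx-b_kx'$ for some $x,x'$. Shifting $\rho_{jk}$ by $-x$ and $\rho'_{jk}$ by $-x'$ gives (\ref{rho}). Next, shift $\gamma_j$ and $\gamma_k'$ so that the factorizations of $[\mu_j]$ and $[\nu_k]$ hold exactly. The two sides of (\ref{gam}) now differ by a shift. Convolving them with all the distributions (\ref{rho}), we see that this shift preserves $[\lambda]$. By Lemma \ref{fact} it is zero.
\end{proof}

The solution of the Skitovich--Darmois problem for injective systems follows at once.

\begin{corollary}\label{SD}
Let $\xi_1,\dots,\xi_n$ be independent random variables with values in $X_j$ and with distributions $\mu_j$. Let $\alpha_{kj}:X_j\to X'_k$ be homomorphisms such that the matrix $(\alpha_{kj})$ defines an injective map $a:\prod X_j\to\prod X'_k$. The forms $L_k=\sum_j\alpha_{kj}\xi_j$, $k=1,\dots,m$, are independent if and only if there are compact subgroups $K_j\subset X_j$ and $K'_k\subset X'_k$ such that $a(\prod K_j)=\prod K'_k$, each $\mu_j$ is $K_j$-invariant, and
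$$
[\mu_j]=\gamma_j*\rho_{j1}*\dots*\rho_{jm}.
$$
Here $\rho_{jk}$ is an arbitrary distribution on the group
$$
\{x\in X_j:\alpha_{lj}x\in K'_l\ \text{for all } l\ne k\}/K_j,
$$
and the $\gamma_j$ are Gaussian distributions for which $a(\gamma_1\otimes\dots\otimes\gamma_n)$ is a product distribution on $\prod(X'_k/K'_k)$.

In particular, suppose that the $L_k$ are independent, that no $\mu_j$ is invariant under a nonzero compact subgroup, and that each column of the matrix has at least two injective entries. Then all $\mu_j$ are Gaussian.
\end{corollary}

\begin{proof}
For necessity, apply Theorem \ref{main} with $Z=\prod X_k'$, $\eta_k=L_k$ and the coordinate embeddings $b_k$. For sufficiency, note that the distribution of $(L_1,\dots,L_m)$ is $\prod K'_k$-invariant and that its image on $\prod(X'_k/K'_k)$ is a convolution of product distributions. In the last statement all $K_j$ and $K'_k$ are zero, and hence $\rho_{jk}=E_0$.
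\end{proof}

\section{The Heyde theorem}

We begin with $n$ variables. Let $Z=Z_1\times Z_2$, and put $s(z_1,z_2)=(z_1,-z_2)$. The groups $Z_1$ and $Z_2$ are arbitrary, so each of $L_1$ and $L_2$ below may be a system of forms.

\begin{theorem}\label{Hn}
Let $(L_1,L_2)=\sum_{j=1}^na_j\xi_j$ be a direct form with values in $Z$ and with distribution $\lambda$. The conditional distribution of $L_2$ given $L_1$ is symmetric if and only if there are compact subgroups $K_j\subset X_j$ such that $K=\sum a_j(K_j)$ satisfies $s(K)=K$, each $\mu_j$ is $K_j$-invariant, and
$$
[\mu_j]=\gamma_j*\rho_{j1}*\dots*\rho_{jn}*E_{x_j},
$$
where the $\gamma_j$ are symmetric Gaussian distributions and the following conditions hold on $Z/K$:

{\rm(i)} $a_1(\gamma_1)*\dots*a_n(\gamma_n)$ is invariant under $s$;

{\rm(ii)} $sa_j(\rho_{jk})=a_k(\rho_{kj})*E_{z_{jk}}$ for some elements $z_{jk}$;

{\rm(iii)} $\sum_{j,k}z_{jk}=(I-s)\sum_j a_jx_j$.

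\noindent The subgroups $K_j$ can be chosen so that $[\lambda]$ is invariant under no nonzero shift.
\end{theorem}

\begin{proof}
For a factorization satisfying (i) and (ii), we have $s([\lambda])=[\lambda]*E_d$, where $d$ is the left side of (iii) minus its right side. This proves sufficiency.

Conversely, let $s(\lambda)=\lambda$. The map $Tf=f\circ s$ is an isometric automorphism of $U(\lambda)$ which preserves integrals. It induces an involution $T$ of $W$ with $Te=e\circ\tilde s$. Take the $P_j$ from Lemma \ref{direct} and put $Q_k=TP_kT$. These operators form a complete system of splittings. The involution $T$ preserves $S$ and interchanges the two systems. By the definitions in Lemma \ref{key}, it preserves $V$ and $\Hs$ and maps $V_{jk}$ onto $V_{kj}$.

Apply Lemma \ref{fact}, shifting the $\gamma_j$ to make them symmetric Gaussian. We have $s(K)=K$ and
$$
s\big(\Law(\Pi_{jk}e|_H)\big)\sim\Law(\Pi_{jk}Te|_H)=\Law(T\Pi_{kj}e|_H)\sim\Law(\Pi_{kj}e|_H).
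$$
Together with (\ref{can}) this gives (ii). The same computation with $\Pi_0$ gives (i) up to a shift, and this shift is zero because the characteristic functions involved are positive. Finally, $d=0$, since no nonzero shift preserves $[\lambda]$.
\end{proof}

We turn to the setting of \cite{F21}. Let $X$ be a locally compact Abelian group, $Y=X^*$, and let $\alpha$ be a topological automorphism of $X$. Put $\beta=\tilde\alpha$. Let $\xi_1,\xi_2$ be independent random variables with values in $X$ and with distributions $\mu_1,\mu_2$. Put
$$
L_1=\xi_1+\xi_2,\qquad L_2=\xi_1+\alpha\xi_2.
$$
We call $(\mu_1,\mu_2)$ a \emph{Heyde pair} if the conditional distribution of $L_2$ given $L_1$ is symmetric. In terms of characteristic functions this means that
\begin{equation}\label{heyde}
\hat\mu_1(u+v)\hat\mu_2(u+\beta v)=\hat\mu_1(u-v)\hat\mu_2(u-\beta v),\qquad u,v\in Y.
\end{equation}
The map $(\xi_1,\xi_2)\mapsto(L_1,L_2)$ is injective when $\Ker(I-\alpha)=\{0\}$. We shall need only the following weaker condition.

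\medskip
\noindent(T) \emph{$I-\alpha$ is injective on every compact subgroup $K$ of $X$ such that $2K\subset(I-\alpha)(K)$.}
\medskip

\noindent Remark \ref{class} gives a large class of groups on which every $\alpha$ satisfies (T). We impose no condition on $\Ker(I+\alpha)$.

Assume (T), and let $K_1,K_2$ be compact subgroups of $X$ such that
\begin{equation}\label{K}
2K_1+2\alpha(K_2)\subset(I-\alpha)(K_1\cap K_2).
\end{equation}
Since $2x=2\alpha x+2(I-\alpha)x$, we have $2K_j\subset(I-\alpha)(K_j)$ for both $j$. So $I-\alpha$ is injective on $K_j$. We can therefore define three closed subgroups of $X$, and a continuous homomorphism on each of them:
\begin{alignat*}{2}
G_1&=\{x: 2x=(I-\alpha)k\ \text{for some } k\in K_2\},&\qquad \tau_1x&=x-k,\\
G_2&=\{x: 2\alpha x=(I-\alpha)k\ \text{for some } k\in K_1\},& \tau_2x&=x+k,\\
G&=\{x: (I+\alpha)x=(I-\alpha)k\ \text{for some } k\in K_1\},& \kappa x&=x+k.
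\end{alignat*}
It follows from (\ref{K}) that $K_j\subset G_j$, $\tau_j(K_j)\subset K_j$, $K_1\subset G$ and $\kappa(K_1)\subset K_2$. Thus we have homomorphisms $\tau_j:G_j/K_j\to X/K_j$ and $\kappa:G/K_1\to X/K_2$.

\begin{theorem}\label{H2}
Let $X$ be any locally compact Abelian group, and let $\alpha$ satisfy {\rm(T)}. Then $(\mu_1,\mu_2)$ is a Heyde pair if and only if there are compact subgroups $K_1,K_2$ satisfying $(\ref{K})$ such that $\mu_j$ is $K_j$-invariant and
\begin{equation}\label{form}
[\mu_1]=\gamma_1*\omega_1*\rho*E_{x_1},\qquad [\mu_2]=\gamma_2*\omega_2*\kappa(\rho)*E_{x_2},
\end{equation}
where $x_1,x_2\in X$ and the factors are as follows.

{\rm(i)} $\gamma_j$ is a symmetric Gaussian distribution on $X/K_j$, $\hat\gamma_j=e^{-\varphi_j}$, and
$$
\varphi_1(u+v)+\varphi_2(u+\beta v)=\varphi_1(u-v)+\varphi_2(u-\beta v)
$$
whenever $u+v\in A(Y,K_1)$ and $u+\beta v\in A(Y,K_2)$.

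{\rm(ii)} $\rho$ is an arbitrary distribution on $G/K_1$.

{\rm(iii)} $\omega_j$ is a distribution on $G_j/K_j$, and for some $c\in X$
$$
\tau_1(\omega_1)=\omega_1*E_c,\qquad \tau_2(\omega_2)=\omega_2*E_{-c},\qquad (I-\alpha)c=2(x_1+\alpha x_2).
$$
\end{theorem}

To deduce this from Theorem \ref{Hn}, we show that (T) makes the form $(L_1,L_2)$ direct.

\begin{lemma}\label{tame}
Let $\alpha$ satisfy {\rm(T)} and let $(\mu_1,\mu_2)$ be a Heyde pair. Let $X_0$ be the closed subgroup generated by $X(\mu_1)$ and $X(\mu_2)$. Then $X_0\cap\Ker(I-\alpha)=\{0\}$.
\end{lemma}

\begin{proof}
The annihilator of $X_0$ is $Y_0=\{y:|\hat\mu_1(y)|=|\hat\mu_2(y)|=1\}$.

1. Setting $u=v$ in (\ref{heyde}) gives $\hat\mu_1(2v)\hat\mu_2((I+\beta)v)=\hat\mu_2((I-\beta)v)$. Suppose that $(I-\beta)v\in Y_0$. Then $|\hat\mu_1(2v)|=|\hat\mu_2((I+\beta)v)|=1$. Since $2v=(I+\beta)v+(I-\beta)v$, we get $2v\in Y_0$. By duality,
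\begin{equation}\label{X0}
2X_0\subset\overline{(I-\alpha)(X_0)}.
\end{equation}

2. We show that $D=\overline{2(I-\alpha^2)(X_0)}$ is compactly generated. The annihilators of open compactly generated subgroups of $X$ are compact, and every neighborhood of zero in $Y$ contains one of them. Choose such a subgroup $X'$, with annihilator $H$, so that $\hat\mu_1$ and $\hat\mu_2$ do not vanish on the compact group $H'=\sum_{i=-1}^3\beta^i(H)$. Put $\psi_j=\log|\hat\mu_j|$ on $H'$. By (\ref{heyde}),
$$
\psi_1(u+v)+\psi_2(u+\beta v)-\psi_1(u-v)-\psi_2(u-\beta v)=0
$$
whenever the four arguments lie in $H'$. We use the standard finite difference method, cf.\ \cite[Lemma 9.17]{Fbook}. Let $y\in H$ and $h=2(I-\beta^2)y$. Take differences in $(u,v)$ with the increments $(\beta t_1,t_1)$, $(t_2,t_2)$, $(-\beta t_3,t_3)$, where
$$
t_1=2(I-\beta)y,\qquad t_2=(I-\beta^2)y,\qquad t_3=2(I+\beta)y.
$$
They remove the last three terms, and each of them changes $u+v$ by $h$. Setting $v=0$, we find that the third difference of $\psi_1$ with step $h$ vanishes on $H'$. The same follows for $\psi_2$ from the increments $(\beta t_1,t_1)$, $(t_2,t_2)$, $(t_3,-t_3)$, where now
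$$
t_1=(\beta^{-1}-\beta)y,\qquad t_2=2(I-\beta)y,\qquad t_3=2(I+\beta)y.
$$
So $r\mapsto\psi_j(rh)$ is a bounded polynomial on the integers, whence $\psi_j(h)=0$. Thus $2(I-\beta^2)(H)\subset Y_0$, which means that $D\subset X'$. A closed subgroup of a compactly generated locally compact Abelian group is compactly generated \cite{Mo}. By \cite[(9.8)]{HR}, $D\cong\R^p\times\mathbb Z^q\times D_0$ with $D_0$ compact.

3. Put $D'=\overline{(I-\alpha)(D)}$. By (\ref{X0}), $2D\subset D'$. Consider the two linear maps $\mathrm{Hom}(D',\R)\to\mathrm{Hom}(D,\R)$ given by composition with $I-\alpha$ and with multiplication by $2$. The first is injective. The second is surjective, because a continuous homomorphism from a closed subgroup into $\R$ extends to the whole group \cite{Mo}. As $\mathrm{Hom}(D,\R)$ is finite-dimensional, the first map is bijective.

Hence the projection $\chi:D\to\R^{p+q}$, which is proper and has kernel $D_0$, can be written as $\chi'\circ(I-\alpha)$ with a homomorphism $\chi':D'\to\R^{p+q}$. It follows that $D\cap\Ker(I-\alpha)\subset D_0$. It also follows that $I-\alpha$ is proper on $D$, so $(I-\alpha)(D)=D'$.

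If $x\in D_0$, then $2x=(I-\alpha)x'$ with $x'\in D$. Here $\chi(x')=\chi'(2x)=0$, because $2D_0$ is a compact subgroup of $D'$. So $2D_0\subset(I-\alpha)(D_0)$, and (T) yields $D\cap\Ker(I-\alpha)=\{0\}$.

4. Let $x\in X_0$ and $\alpha x=x$. By (\ref{X0}), $8x=2(I+\alpha)(2x)\in D$. So $8x=0$ by Step 3. Condition (T), applied to subgroups of order $2$, shows that $\Ker(I-\alpha)$ has no elements of order $2$. Hence $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{H2}$]
Put $Z=X^2$, $a_1x=(x,x)$ and $a_2x=(x,\alpha x)$. Then $(L_1,L_2)=a_1\xi_1+a_2\xi_2$. A direct computation shows that
\begin{equation}\label{id}
\begin{aligned}
sa_1x=a_1(x-k)+a_2k\ &\Longleftrightarrow\ (I-\alpha)k=2x,\\
sa_2x=a_2(x+k)-a_1k\ &\Longleftrightarrow\ (I-\alpha)k=2\alpha x,\\
sa_1x=a_2(x+k)-a_1k\ &\Longleftrightarrow\ (I-\alpha)k=(I+\alpha)x.
\end{aligned}
\end{equation}
Comparing first coordinates, we see that every representation of $sa_jx$ as an element of $a_1(X)+a_2(X)$ has the shape written on the left.

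Let $\Lambda=a_1(K_1)+a_2(K_2)$. By (\ref{id}), the equality $s(\Lambda)=\Lambda$ is equivalent to (\ref{K}). Suppose that it holds. Then the maps $a_j:X/K_j\to Z/\Lambda$ have closed images $A_j$. They are injective, because $I-\alpha$ is injective on $K_1$ and on $K_2$. By (\ref{id}) again,
\begin{equation}\label{pre}
(sa_j)^{-1}(A_j)=G_j/K_j,\qquad (sa_1)^{-1}(A_2)=G/K_1,
\end{equation}
and on these subgroups $sa_j=a_j\tau_j$ and $sa_1=a_2\kappa$, respectively. Condition (i) says that $a_1(\gamma_1)*a_2(\gamma_2)$ is invariant under $s$.

Suppose that the $\mu_j$ have the form (\ref{form}), that (i) and (ii) hold, and that $\omega_j$ are distributions on $G_j/K_j$ with $\tau_j(\omega_j)=\omega_j*E_{c_j}$, $c_j\in X$. Then the distribution $\lambda$ of $(L_1,L_2)$ is $\Lambda$-invariant, and
\begin{equation}\label{d}
s([\lambda])=[\lambda]*E_d,\qquad d=a_1c_1+a_2c_2-\big(0,\,2(x_1+\alpha x_2)\big).
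\end{equation}

Sufficiency. Under (iii) we have $c_1=c$, $c_2=-c$ and $d=0$.

Necessity. By Lemma \ref{tame}, the form $(L_1,L_2)$ is direct. Apply Theorem \ref{Hn}, choosing $K_j$ as in its last sentence. We obtain (\ref{K}) and (i). Let $\omega_1,\omega_2,\rho$ be shifts of $\rho_{11},\rho_{22},\rho_{12}$ whose supports contain $0$. The distribution $sa_j(\omega_j)\sim a_j(\omega_j)$ is supported in a coset of $A_j$, and its support contains $0$. So it is supported in $A_j$. By (\ref{pre}), $\omega_j$ is supported in $G_j/K_j$, and $\tau_j(\omega_j)=\omega_j*E_{c_j}$ for some $c_j\in X$. In the same way, $\rho$ is supported in $G/K_1$ and $\rho_{21}\sim\kappa(\rho)$. This gives (\ref{form}).

Since no nonzero shift preserves $[\lambda]$, (\ref{d}) implies that $d\in\Lambda$. Changing $c_j$ by an element of $K_j$, we may assume that $d=0$. Then $c_2=-c_1$ and $(I-\alpha)c_1=2(x_1+\alpha x_2)$, which is (iii).
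\end{proof}

\begin{remark}\label{class}
Suppose that $X$ has no elements of order $2$, and that every compact subgroup of $X$ has the form $K=\prod_pK_p$ with $K_p\cong\Delta_p^{n_p}\times F_p$. Here $\Delta_p$ is the group of $p$-adic integers, $n_p<\infty$, and $F_p$ is a finite $p$-group. Then \emph{every} $\alpha$ satisfies (T).

Indeed, if $2K\subset(I-\alpha)(K)$, then $2K_p\subset(I-\alpha)(K_p)$. Comparing ranks, we see that the kernel of $I-\alpha$ on $K_p$ lies in $F_p$. So the torsion subgroup of $(I-\alpha)(K_p)$ is $(I-\alpha)(F_p)$. It contains $2F_p=F_p$, and hence the kernel is zero.

Theorem \ref{H2} therefore solves the Heyde problem completely on these groups. They include all finite products of copies of $\R$, of the groups $\Delta_p$ and $\mathbb Q_p$, of the adele group of $\mathbb Q$, and of discrete groups without elements of order $2$.
\end{remark}

When all $n_p$ are zero, the answer is particularly simple.

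\begin{corollary}\label{fin}
Suppose that $X$ has no elements of order $2$ and that every compact subgroup of $X$ is a product of finite $p$-groups, one for each prime $p$. Let $\alpha$ be any topological automorphism of $X$. Then $(\mu_1,\mu_2)$ is a Heyde pair if and only if there is a compact subgroup $K=\alpha(K)=(I-\alpha)(K)$ such that both $\mu_j$ are $K$-invariant and
$$
[\mu_j]=\gamma_j*\rho*E_{x_j},\qquad x_1+\alpha x_2\in K.
$$
Here the $\gamma_j$ are as in Theorem $\ref{H2}${\rm(i)} with $K_1=K_2=K$, and $\rho$ is an arbitrary distribution on the kernel of $I+\alpha$ in $X/K$.
\end{corollary}

\begin{proof}
Multiplication by $2$ is an automorphism of each compact subgroup. Comparing the orders of the $p$-components, we see that (\ref{K}) holds exactly when $K_1=K_2=K$ and $K=\alpha(K)=(I-\alpha)(K)$. Then $G_1=G_2=K$, the map $\kappa$ is the identity modulo $K$, and (iii) reduces to $x_1+\alpha x_2\in K$.
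\end{proof}

If in addition $\Ker(I+\alpha)=\{0\}$, then $(I+\alpha)(K)=K$ and $\rho=E_0$. This recovers Theorem 3.1 of \cite{F21} and the sufficiency part of its Theorem 2.1. Corollary \ref{fin} also covers all discrete groups without elements of order $2$, whereas \cite{F26} treats torsion groups with cyclic $p$-components.

\begin{remark}
In general $K_1\ne K_2$ and the factors $\omega_j$ are nontrivial. Let $X=\mathbb Q_p$ with $p$ odd, and let $\alpha$ be multiplication by a number of valuation $r\ge1$. Then (\ref{K}) reads $p^rK_2\subset K_1\subset K_2$. We have $G=K_1$, $G_1=K_2$ and $G_2=p^{-r}K_1$, while $\tau_1=-I$ and $\tau_2=I$ on the factor-groups. So, up to shifts, $[\mu_1]$ is any symmetric distribution on $K_2/K_1$, and $[\mu_2]$ is any distribution on $p^{-r}K_1/K_2$. For $r=1$ one of these two groups is trivial, and for $r\ge2$ both can be nontrivial. This explains the different cases found in \cite{Fp}.
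\end{remark}

\section{The Heyde theorem without condition (T)}

Condition (T) cannot be omitted from Theorem \ref{H2}. The following example uses distributions of the class $\Theta$ of \cite{F20}. Let $X=\R\times\mathbb Z(2)$ and $\alpha(t,k)=(-2t,k)$. The function
$$
\theta(y,0)=e^{-4y^2},\qquad \theta(y,1)=\tfrac12e^{-y^2}
$$
has a nonnegative inverse Fourier transform, and $\hat\mu_1=\theta^2$, $\hat\mu_2=\theta$ satisfy (\ref{heyde}). These functions do not vanish. So (\ref{form}) would force $K_j=\{0\}$ and $G=G_j=\mathbb Z(2)$, and would make $\theta(y,1)/\theta(y,0)$ constant, which it is not.

The first proposition shows that whenever (T) fails, there are solutions containing an almost arbitrary density. It extends the idea of case 1 in the proof of \cite[Theorem 4.1]{F21}.

\begin{proposition}
Let $K$ be a compact subgroup of $X$ with $2K\subset(I-\alpha)(K)$, and put $F=K\cap\Ker(I-\alpha)$. Let $r\ge0$ be any Borel function on $K$ such that $\int r(x+t)\,dm_F(t)=1$ for all $x\in K$. Then $(r\,m_K,\,m_K)$ is a Heyde pair.
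\end{proposition}

\begin{proof}
The subgroups $K_1=K_2=K$ satisfy (\ref{K}). By (\ref{id}), the subgroup $\Lambda=a_1(K)+a_2(K)$ is invariant under $s$. The kernel of the map $(x_1,x_2)\mapsto a_1x_1+a_2x_2$ on $K^2$ is $\{(t,-t):t\in F\}$. The density $r(x_1)$ has mean $1$ on each coset of this kernel. Hence $(L_1,L_2)$ has the distribution $m_\Lambda$.
\end{proof}

The second proposition shows that without (T) the Heyde problem contains the problem of finding all factorizations of all symmetric distributions on an arbitrary compact Abelian group.

\begin{proposition}
Let $C$ be a compact Abelian group, $X=C^{\mathbb Z}$ and $(\alpha x)_i=x_{i+1}$. Let $\nu_1,\nu_2$ be distributions on $C$. For $j=1,2$, let $\mu_j$ be the product distribution with the factor $\nu_j$ in coordinate $j-1$ and the factor $m_C$ in all other coordinates. Then $(\mu_1,\mu_2)$ is a Heyde pair if and only if $\nu_1*\nu_2$ is symmetric.
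\end{proposition}

\begin{proof}
The group $Y$ consists of the finitely supported sequences in $C^*$, and $(\beta y)_{i+1}=y_i$. Let $\iota h$ be the sequence with $h$ in coordinate $0$ and zeros elsewhere. If the left side of (\ref{heyde}) is nonzero, then $u+v=\iota h$ and $u+\beta v=\beta\iota h'$ for some $h,h'\in C^*$. Hence $(I-\beta)v=\iota h-\beta\iota h'$. Summing the coordinates gives $h=h'$. Since $I-\beta$ is injective, $v=\iota h$ and $u=0$. So the left side of (\ref{heyde}) equals $\hat\nu_1(h)\hat\nu_2(h)$ at $(0,\iota h)$ and vanishes at all other points. It is even in $v$ exactly when $\nu_1*\nu_2$ is symmetric.
\end{proof}

\end{document}
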